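\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\tg}{\tilde g}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\PP}{\mathbb P}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{center}
{\bf\large Baxter operator and hypergeometry over a finite field:\\[6pt]
Riemann hypothesis for the $SL(2,\mathbb F_q)$ spin chain}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We solve the spectral problem for the open spin chain with $n$ sites and two boundaries, with the complex field replaced by a finite one. Its Baxter operator turns out to be a hypergeometric transform of Hecke operators for $GL(2n)$, and the kernel of the transform is the one-site eigenfunction. On a slightly enlarged space the Baxter operators commute, and their joint eigenspaces are labelled by $\ell$-adic local systems of rank $2n$ on the line with four punctures. Every eigenvalue is the linear coefficient of a quadratic $L$-function. The Riemann hypothesis for this function bounds the norm of the Baxter operator by $2$ for all $n$ and $q$. The singular values follow the Sato--Tate law, so the constant is optimal. The same bound is proved for the twisted closed chain.
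\end{abstract}

\tableofcontents

\section{Introduction}

The study of a noncompact $SL(2,\mathbb C)$ spin chain has two stages. One first constructs Baxter $Q$-operators and separated variables, and then looks for the spectrum. For the closed chain the first stage was carried out in \cite{DKM,M}. For Sklyanin's open chain \cite{S}, Antonenko, Belousov, Derkachov and Valinevich \cite{ABDV} found the reflection operator and showed that the one-site eigenfunctions are hypergeometric. The $B$-operator for $n$ sites was diagonalized in \cite{ADV}, and Kotikov and Antonenko \cite{KA} constructed Baxter operators for two boundaries. These papers do not determine the spectrum of the two-boundary Baxter operators.

The kernels in this theory are products of multiplicative characters, so they make sense over other fields, as does the hypergeometric function \cite{GGR}. Here we carry out the second stage for the \textit{open chain over a finite field}, with any number of sites. There are no derivatives in this setting, hence no Lax matrix and no Baxter equation, but the Baxter operator survives. We identify it with a combination of Hecke operators, and then the Langlands correspondence \cite{L} and Deligne's Riemann hypothesis \cite{D} give its spectrum. We make no claim about the spectrum over $\mathbb C$.

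The closest earlier result is due to Kontsevich \cite{Ko}, who wrote the rank two Hecke operators for the line with four punctures as explicit $q\times q$ matrices obeying Weil's bound; see also \cite{Bos}. Links between Baxter and Hecke operators were found for the Toda chain in \cite{GLO} and for the Gaudin model in \cite{AT}. Other explicit matrices were estimated as compressions of a Hecke operator in \cite{PX}. Our sums over matrices follow the idea of \cite{GJ}. The passage from a closed chain of length $n$ to a problem of rank $n$ is a form of bispectral duality \cite{MTV}, and the local monodromy that appears for the open chain is that of the Sasano system \cite{FISS}. The identity between the open Baxter operator and Hecke operators, and Theorems \ref{th1}--\ref{th4}, are new as far as we know.

\section{Open $SL(2,\mathbb F_q)$ spin chain}

Let $k=\mathbb F_q$. We write the group of characters of $k^\times$ additively, denote the value of a character $a$ at $z$ by $[z]^a$, and put $[0]^a=0$ for every $a$. This symbol replaces the double power $z^a\bar z^{\bar a}$.

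The chain of length $n\ge1$ depends on three characters, the spin $s$ and the boundary parameters $g,\tg$, and on a number $t\in k$. We assume
\begin{equation}\label{cond}
t\ne0,1,\qquad 2ns\ne0,\qquad g\ne\pm\tg .
\end{equation}
The spectral parameter $x$ is also a character. We call it \textit{admissible} if $x\notin\{\pm s,\pm g,\pm\tg\}$.

The principal series representation $V$ consists of the functions of a row vector $Z\in k^2$ with $f(cZ)=[c]^{-2s}f(Z)$ for $c\in k^\times$. It has dimension $q+1$. The space of the chain is $V^{\otimes n}$. Its elements are functions of $Z=(Z_1,\dots,Z_n)\in k^{2n}$, and the scalar product is the sum over $Z$.

The two boundaries are described by the idempotents
\begin{equation}
e=\begin{pmatrix}0&-1\\0&1\end{pmatrix},\qquad
\tilde e=\begin{pmatrix}0&0\\ \lambda&1\end{pmatrix},
\end{equation}
where $\lambda$ is a variable. In the coordinate $Z=(z,1)$ the eigenlines of $e$ are $z=0,1$, and those of $\tilde e$ at $\lambda=t$ are $z=t,\infty$. Each pair plays the role of the points $\pm\gamma$ in \cite{ABDV}.

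Let $\cT$ be the set of $2n\times2n$ matrices
\begin{equation}\label{phi}
\phi(\lambda)=J\otimes1+p\,E_{11}\otimes e+\tilde p\,E_{nn}\otimes\tilde e ,
\end{equation}
where $J$ is a tridiagonal $n\times n$ matrix over $k$ and $p,\tilde p\in k$. For $i,j\in\{0,1\}$ put $\Delta_{ij}=\det(J+ipE_{11}+j\tilde pE_{nn})$. By the Desnanot--Jacobi identity
\begin{equation}
\Lambda:=\Delta_{01}\Delta_{10}-\Delta_{00}\Delta_{11}=p\,\tilde p\prod_{i<n}J_{i,i+1}J_{i+1,i}.
\end{equation}
Define
\begin{equation}\label{F}
F_x(\phi)=\sum_{(\theta_0:\theta_1)\in\PP^1(k)}
\frac{[\theta_0]^{x+g}\,[\theta_1]^{x-g}\,[\theta_0\Delta_{00}+\theta_1\Delta_{10}]^{\tg-x}}
{[\theta_0\Delta_{01}+\theta_1\Delta_{11}]^{\tg+x}},
\end{equation}
where $1/[z]^a$ means $[z]^{-a}$. The \textit{Baxter operator} on $V^{\otimes n}$ is
\begin{equation}\label{Q}
(Q(x)f)(Z)=\frac{1}{q^{n+1/2}(q-1)^n}\sum_{\phi\in\cT}[\Lambda]^{s+x}\,F_x(\phi)\,f\bigl(Z\phi(t)\bigr).
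\end{equation}
Multiplying $\phi$ on either side by $\mathrm{diag}(c_i)\otimes1$ multiplies the weight by $[\prod c_i]^{2s}$, so $Q(x)$ preserves $V^{\otimes n}$. In Section \ref{sec:row} we show that \eqref{Q} is a double-row product of the $\mathcal R$- and $\mathcal K$-operators of \cite{ABDV}, completed by terms that have measure zero over $\mathbb C$.

\subsection{Spectrum for $n$ sites}

We now state the results on the open chain. The first one is proved in Sections \ref{sec:hecke} and \ref{sec:spec}.

\begin{theorem}\label{th1}
Assume \eqref{cond}. There are a Hilbert space $\cH\supset V^{\otimes n}$ and commuting normal operators $\bQ(x)$ on it, with $x$ admissible, such that $\|\bQ(x)\|\le2$ and $Q(x)$ is the compression of $\bQ(x)$ to $V^{\otimes n}$. In particular, for every $n$ and $q$,
\begin{equation}
\|Q(x)\|\le2 .
\end{equation}
\end{theorem}

To describe the spectrum, fix a prime $\ell\nmid q$ and an isomorphism $\overline{\mathbb Q}_\ell\simeq\mathbb C$. Put $U=\PP^1\setminus\{0,1,t,\infty\}$, and let $\Fr$ be the geometric Frobenius. For a local system $M$ on $U$ and $y\in k$, let $M(y)$ be the trace of $\Fr$ on the inertia invariants at $y$. We write $H^1(M)$ for $H^1(\PP^1_{\bar k},j_*M)$, where $j$ is the inclusion of $U$. The \textit{exponent} $a$ at $y$ is the inertia character of the Kummer sheaf $[\lambda-y]^a$; at infinity we use $[1/\lambda]^a$.

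The one-site eigenfunction of \cite{ABDV}, in its second integral representation and with spin $\tg$, becomes the sum
\begin{equation}\label{Psi}
\Psi_x(y)=\sum_{w\in k}[w]^{x+g}\,[1-w]^{x-g}\,[w-y]^{-x-\tg}.
\end{equation}
The function $-\Psi_x$ is the trace function of a rank two local system $\cF_x$, see Section \ref{sec:hyp}.

Let $\mathfrak S$ be the set of isomorphism classes of tame, geometrically irreducible local systems $L$ of rank $2n$ on $U$ over $k$ with the following properties.
\begin{itemize}
\item At $0$ the inertia is semisimple with exponents $0$ and $\tg-g$, each $n$ times.
\item At $1$ it is semisimple with exponents $0$ and $g+\tg$, each $n$ times.
\item At $t$ it is semisimple with exponents $0$ ($2n-1$ times) and $-2ns$.
\item At $\infty$ all exponents equal $s-\tg$. The Jordan type is arbitrary.
\item $\det L$ is the Kummer sheaf $[-\lambda]^{n(\tg-g)}[1-\lambda]^{n(g+\tg)}[t-\lambda]^{-2ns}$.
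\end{itemize}
For $\zeta^{2n}=1$ let $L_\zeta\in\mathfrak S$ be the twist of $L$ by the constant character $\Fr\mapsto\zeta$. In Section \ref{sec:compl} we prove the following.

\begin{theorem}\label{th2}
Assume \eqref{cond} and $s\notin\{\pm g,\pm\tg\}$. Then
\begin{equation}\label{dim}
\dim\cH=(q+1)^n+O_n(q^{n-1}),
\end{equation}
and there is an orthogonal decomposition
\begin{equation}\label{dec}
\cH=\bigoplus_{L\in\mathfrak S}\cH_L,\qquad
\sum_{\zeta^{2n}=1}\dim\cH_{L_\zeta}=\frac{(2n)!}{\prod_i d_i!},
\end{equation}
where $d_i$ are the sizes of the Jordan blocks of $L$ at infinity. For admissible $x$ the space $H^1(L\otimes\cF_x)$ has dimension two, and
\begin{equation}\label{eig}
\bQ(x)\big|_{\cH_L}=q^{-1}\Tr\bigl(\Fr\mid H^1(L\otimes\cF_x)\bigr)=\alpha+\beta,\qquad|\alpha|=|\beta|=1 .
\end{equation}
\end{theorem}

So the eigenvalue is minus the linear coefficient of the normalized $L$-function $(1-\alpha u)(1-\beta u)$ of $L\otimes\cF_x$. The bound in Theorem \ref{th1} is the Riemann hypothesis for this function. The enlargement of the space is a part of the result: we do not claim that the operators $Q(x)$ themselves commute, but by \eqref{dim} their commutators have rank $O_n(q^{n-1})$.

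In Section \ref{sec:ST} we show that the constant $2$ cannot be lowered for any $n$.

\begin{theorem}\label{th3}
Fix $n$ and let $q\to\infty$ through odd prime powers. For each $q$ choose any parameters as in Theorem \ref{th2} with $t\ne1/2$. Then the singular values of the operators $Q(x)$, taken together over all admissible $x$, become equidistributed in $[0,2]$ with respect to the measure $\pi^{-1}\sqrt{4-\sigma^2}\,d\sigma$. In particular $\max_x\|Q(x)\|\to2$.
\end{theorem}

\subsection{Closed chain}

Let $a,b,\nu$ be characters with $\nu\notin\{0,n(a+b)\}$, and let $t\ne0,1$. Consider the functions of $Z_i=(v_i,u_i)\in k^2$, $1\le i\le n$, that are homogeneous of degree $-a-b$ in each $Z_i$ and of degree $-\nu$ in the vector $v$. Put $Z_0=(tv_n,u_n)$. The Baxter operator of the twisted closed chain is
\begin{equation}\label{Qcl}
(Q^{\rm cl}(x)f)(Z)=\frac1{q^{n/2}(q-1)^n}\sum_{\alpha,\beta\in k^n}
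\prod_{i=1}^n[\alpha_i]^{a-x}[\beta_i]^{b+x}\;
f\bigl((\alpha_iZ_i+\beta_iZ_{i-1})_{i=1}^n\bigr).
\end{equation}

\begin{theorem}\label{th4}
The operators $Q^{\rm cl}(x)$, $x\ne a,-b$, are compressions of commuting normal operators of norm at most $2$. In particular, let $a,b\ne0$, and let $f$ be a function on $k^n$ with $f(cw)=[c]^{-\nu}f(w)$. Then
\begin{equation}\label{weil}
\sum_{z}\Bigl|\sum_{w\in k^n}\prod_{i=1}^n[w_i-z_{i-1}]^a\,[z_i-w_i]^b\,f(w)\Bigr|^2\le4q^n\sum_{w\in k^n}|f(w)|^2,
\end{equation}
where $z_0=tz_n$ and $z\in k^n$ runs over the points with $z_i\ne z_{i-1}$ for all $i$.
\end{theorem}

For $n=1$ this is Weil's bound for the finite hypergeometric function. The theorem says that the same constant serves for every $n$. The proof is in Section \ref{sec:closed}.

\section{Double-row form of Baxter operator}\label{sec:row}

This section explains the definition \eqref{Q}; the proofs do not depend on it. Introduce the weights
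\begin{equation}
\mathsf r_x(a,b)=[a]^{s-x}[b]^{s+x},\qquad
\mathsf k_{x,g}(\alpha,\beta)=[\alpha-\beta]^{s-x}[\alpha]^{x+g}[\beta]^{x-g}.
\end{equation}
If $a(z,1)+b(z',1)=(w,1)$, then
\[
\mathsf r_x(a,b)=[z-z']^{-2s}[w-z']^{s-x}[z-w]^{s+x}.
\]
If $(z,1)\bigl(\alpha e+\beta(1-e)\bigr)=(w,1)$, then
\[
\mathsf k_{x,g}(\alpha,\beta)=[z]^{g-s}[1-z]^{-s-g}\,[z-w]^{s-x}\,[w]^{x-g}[1-w]^{x+g}.
\]
Up to constants and the integer shifts of exponents that come from Jacobians, these are the kernels of $\mathcal R(-x)$ and of the reflection operator $\mathcal K(s,x)$ in \cite{ABDV}. The Baxter operators of \cite{ADV,KA} are built from such blocks.

Consider the two rows
\begin{gather*}
W_0=Z_1\bigl(\alpha e+\beta(1-e)\bigr),\qquad
W_n=Z_n\bigl(\tilde\alpha\tilde e+\tilde\beta(1-\tilde e)\bigr),\\
W_i=a_iZ_i+b_iZ_{i+1}\quad(1\le i<n),\qquad
Z_i'=c_iW_{i-1}+d_iW_i\quad(1\le i\le n),
\end{gather*}
with the weight
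\begin{equation}\label{row}
\mathsf k_{x,g}(\alpha,\beta)\,\mathsf k_{-x,-\tg}(\tilde\alpha,\tilde\beta)
\prod_{i=1}^{n-1}\mathsf r_x(a_i,b_i)\prod_{i=1}^n\mathsf r_{-x}(c_i,d_i).
\end{equation}
The weight is invariant under rescaling of the $W_i$, so we may take $c_1=d_1=\dots=d_n=1$. Then $Z'=Z\phi$, where $\phi\in\cT$ has
\[
p=\alpha-\beta,\qquad\tilde p=\tilde\alpha-\tilde\beta,\qquad J_{i+1,i}=b_i,\qquad J_{i,i+1}=a_ic_{i+1}.
\]
Put $\theta_1=-\beta/p$ and $\theta_0=1-\theta_1$. For $i<n$ the $i$-th leading minor of $J+\theta_1pE_{11}$ is $M_i=a_1\cdots a_i$. The two linear forms in \eqref{F} equal $\tilde\beta M_{n-1}$ and $\tilde\alpha M_{n-1}$, where $M_0=1$. Hence \eqref{row} is $[-1]^{x-g}$ times the corresponding term of $[\Lambda]^{s+x}F_x(\phi)$.

By Gaussian elimination, every nonzero term with $\theta_0+\theta_1\ne0$ and $M_1\cdots M_{n-1}\ne0$ arises exactly once in this way. The other terms lie on hypersurfaces. They would not contribute to an integral over $\mathbb C$, but over a finite field we have to keep them.

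\section{Relation to hypergeometric function}\label{sec:hyp}

Here we express the weight in \eqref{Q} through the function \eqref{Psi}. Let $x$ be admissible. Write $\Psi^+=\Psi_x$, and let $\Psi^-$ be the same function with $(g,\tg)$ replaced by $(-g,-\tg)$. For $\phi\in\cT$ with $\Lambda\ne0$ put $y(\phi)=-\Delta_{00}\Delta_{11}/\Lambda$, so that $1-y(\phi)=\Delta_{01}\Delta_{10}/\Lambda$, and
\begin{equation}\label{w}
\begin{aligned}
\mathsf w^+(\phi)&=[\Lambda]^{s-\tg}[\Delta_{00}]^{\tg-g}[\Delta_{10}]^{g+\tg},\\
\mathsf w^-(\phi)&=[\Lambda]^{s+\tg}[\Delta_{11}]^{g-\tg}[\Delta_{01}]^{-g-\tg}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:weight}
If $\Lambda\ne0$ and $y=y(\phi)$, then
\[
[\Lambda]^{s+x}F_x(\phi)=\mathsf w^+(\phi)\Psi^+(y)+\mathbf 1_{y\in\{0,1\}}\,\mathsf w^-(\phi)\Psi^-(y).
\]
\end{lemma}

\begin{proof}
Suppose $\Delta_{00}\Delta_{10}\ne0$, and substitute $\theta_0=w/\Delta_{00}$, $\theta_1=(1-w)/\Delta_{10}$. The two linear forms in \eqref{F} become $1$ and $\Lambda(w-y)/(\Delta_{00}\Delta_{10})$. So the left side equals $\mathsf w^+\Psi^+(y)$.

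The sum \eqref{F} is unchanged under $\Delta_{ij}\to\Delta_{1-i,1-j}$, $(g,\tg)\to(-g,-\tg)$. So the left side equals $\mathsf w^-\Psi^-(y)$ when $\Delta_{11}\Delta_{01}\ne0$.

For $y\in\{0,1\}$ at most one of these two cases occurs. If neither does, then $\Delta_{00}=\Delta_{11}=0$ or $\Delta_{01}=\Delta_{10}=0$. Now $F_x$ is a multiple of $\sum[\theta_0/\theta_1]^{g\mp\tg}=0$, and $\mathsf w^\pm=0$.
\end{proof}

Let $\cF^\pm$ be the sheaf on the affine line whose stalk at $y$ is the group $H^1_c$ of the $w$-line with coefficients in the Kummer sheaf given by the summand of $\Psi^\pm(y)$. The groups $H^0_c$ and $H^2_c$ vanish, so the trace function of $\cF^\pm$ is $-\Psi^\pm$. On $\PP^1\setminus\{0,1,\infty\}$ the sheaf $\cF_x:=\cF^+$ is a twist of a hypergeometric sheaf. By \cite[Theorem 8.4.2]{K1} it is lisse of rank two, tame, geometrically irreducible and pure of weight one, and its exponents at infinity are $\tg\pm x$.

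Take $\Delta_{00}=\Delta_{10}=1$, $\Delta_{11}=-y$, $\Delta_{01}=1-y$. The two substitutions in the proof of Lemma \ref{lem:weight} are then two coordinates on one family of lines. This gives Euler's transformation
\begin{equation}\label{euler}
\cF^+\simeq\omega\otimes\cF^-\quad\text{on }\PP^1\setminus\{0,1,\infty\},\qquad
\omega=[-\lambda]^{g-\tg}[1-\lambda]^{-g-\tg}.
\end{equation}

By Artin's vanishing theorem $\cF^\pm$ has no sections with finite support. So its stalk at $y\in\{0,1\}$, which has dimension one, embeds into the inertia invariants. The sheaf $\omega$ is ramified at both points. Comparing ranks in \eqref{euler}, we see that the local representation of $\cF_x$ at $y\in\{0,1\}$ is
\[
(\cF^+)_y\ \oplus\ \omega\otimes(\cF^-)_y .
\]
In particular its exponents are $0,g-\tg$ at $0$, and $0,-g-\tg$ at $1$. It also follows that for every local system $M$ on $U$ and every $y\in k$
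\begin{equation}\label{stalk}
-(M\otimes\cF_x)(y)=\Psi^+(y)\,M(y)+\mathbf 1_{y\in\{0,1\}}\,\Psi^-(y)\,(M\otimes\omega)(y).
\end{equation}

\section{Relation to Hecke operators}\label{sec:hecke}

In this section we construct $\cH$ and $\bQ(x)$. Put $N=2n$, $G=GL_N$ and $F=k(\lambda)$. Let $\mathbb A$ be the ring of adeles of $F$, and let $\cO_v$ be the ring of integers at a place $v$. Matrices act on row vectors.

\subsection{Tridiagonal matrices}

Let $D$ be the ring of matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ over $k[\lambda]$ such that $c=0$ at $\lambda=0$ and $a+c=b+d$ at $\lambda=1$. It contains $e$ and $\tilde e$. At $\lambda=0$ an element of $M_n(D)$ is block triangular with diagonal blocks $(a_{ij})$ and $(d_{ij})$. At $\lambda=1$ it is block triangular in another basis, with blocks $(a_{ij}+c_{ij})$ and $(d_{ij}-c_{ij})$. For $\phi\in\cT$ the determinants of these four blocks are $\Delta_{00},\Delta_{11},\Delta_{01},\Delta_{10}$.

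Give the first basis vector at site $i$ the degree $1-i$, the second one the degree $i$, and $\lambda$ the degree $N$. Then every integer is the degree of exactly one vector of the form $\lambda^m\cdot(\text{basis vector})$. Let $\Pi$ be the matrix sending each such vector to the next one. The matrices over $F_\infty=k((1/\lambda))$ that do not raise the degree form an Iwahori order $R_\infty$, which is normalized by $\Pi$.

\begin{lemma}\label{lem:tri}
We have $M_n(D)\cap\Pi R_\infty=\cT$. The set $M_n(D)\cap R_\infty$ consists of the matrices $\mathrm{diag}(c_i)\otimes1$ with $c_i\in k$.
\end{lemma}

\begin{proof}
The entries $a,d,b,c$ of the block $(i,j)$ raise the degree by
\begin{gather*}
N\deg a+i-j,\qquad N\deg d+j-i,\\
N\deg b+i+j-1,\qquad N\deg c+1-i-j .
\end{gather*}
These numbers are at most $1$ exactly under the following conditions. The entries $a,d,b$ are constant. We have $a=0$ for $i>j+1$, $d=0$ for $j>i+1$, and $b=0$ unless $i=j=1$. Since $c(0)=0$, we have $c=0$ unless $i=j=n$, and in that case $c$ is a constant multiple of $\lambda$. The relation at $\lambda=1$ now gives \eqref{phi}. If the numbers are at most $0$, then $b=c=0$ and $a=d$, and $a=0$ for $i\ne j$.
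\end{proof}

Since $\det\Pi=-\lambda$, the determinant of $\phi\in\cT$ has degree at most one in $\lambda$. Its values at $0$ and $1$ are $\Delta_{00}\Delta_{11}$ and $\Delta_{01}\Delta_{10}$. Therefore $\phi\in\Pi R_\infty^\times$ if and only if $\Lambda\ne0$, and in that case
\begin{equation}\label{det}
\det\phi=\Lambda\,(\lambda-y(\phi)).
\end{equation}

\subsection{Automorphic functions}

For a finite place $v\ne t$ let $R_v$ be the completion of $M_n(D)$. It equals $M_N(\cO_v)$ unless $v=0,1$. Fix a nonzero row $v_0\in k^N$, and let $R_t$ consist of the $h\in M_N(\cO_t)$ with $v_0h\equiv c(h)v_0$ modulo $\lambda-t$ for some $c(h)\in k$. Put $K_v=R_v^\times$ for finite $v$, $K_\infty=\Pi^{\mathbb Z}R_\infty^\times$ and $K=\prod_vK_v$. Define multiplicative functions
\begin{equation}\label{rho}
\begin{aligned}
\rho_0(h)&=[\det(a_{ij})(0)]^{\tg-g},&\rho_t(h)&=[c(h)]^{-2ns},\\
\rho_1(h)&=[\det(d_{ij}-c_{ij})(1)]^{g+\tg},\qquad&\rho_\infty(h)&=[\operatorname{lc}\det h]^{s-\tg},
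\end{aligned}
\end{equation}
where $\operatorname{lc}$ is the leading coefficient in $\lambda$. Put $\rho_v=1$ at the other places, and $\rho=\prod_v\rho_v$. With $\lambda_\infty$ denoting the scalar $\lambda$ at the place $\infty$, set
\begin{equation}
\cH=\bigl\{f\in L^2\bigl(G(F)\backslash G(\mathbb A)/\lambda_\infty^{\mathbb Z}\bigr):\ f(X\kappa)=\rho(\kappa)^{-1}f(X),\ \kappa\in K\bigr\}.
\end{equation}

For $y\in k$ let $\Phi_y$ be equal to $\rho_y$ on $\{h\in R_y:\det h\in(\lambda-y)\cO_y^\times\}$ and to zero elsewhere. The Hecke operator is
\[
(T_yf)(X)=\sum_{h\in G(F_y)/K_y}\Phi_y(h)\,f(Xh).
\]

We also need the objects with the opposite signs of $g,\tg$. The sheaf $\omega$ in \eqref{euler} corresponds to a character of $\mathbb A^\times/F^\times$, denoted by the same letter. It equals $[u]^{\tg-g}$ on $\cO_0^\times$, $[u]^{g+\tg}$ on $\cO_1^\times$ and $[\operatorname{lc}u]^{-2\tg}$ on $F_\infty^\times$, and it is unramified elsewhere. Multiplication by $\omega(\det X)$ is a unitary map $\Omega$ from $\cH$ onto the space defined in the same way by $\rho_t$ and
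\[
\rho_0^-=[\det(d_{ij})(0)]^{g-\tg},\quad
\rho_1^-=[\det(a_{ij}+c_{ij})(1)]^{-g-\tg},\quad
\rho_\infty^-=[\operatorname{lc}\det]^{s+\tg}.
\]
Let $T_y^-$ be the Hecke operators of that space. We define
\begin{equation}\label{bQ}
\bQ(x)=q^{-n-1/2}\Bigl(\sum_{y\in k}\Psi^+(y)\,T_y+\sum_{y=0,1}\Psi^-(y)\,\Omega^{-1}T_y^-\Omega\Bigr).
\end{equation}

\subsection{Compression to the spin chain}

Let $K'$ be the group $K$ with $K_t$ replaced by $G(\cO_t)$, and put $Y=G(F)K'$. An element of $G(F)\cap K'$ is invertible in $M_n(D)$. It therefore has constant determinant and lies in $R_\infty$. By Lemma \ref{lem:tri},
\[
\Gamma:=G(F)\cap K'=\{\mathrm{diag}(c_i)\otimes1:\ c_i\in k^\times\}.
\]

A function $f\in\cH$ supported on $Y$ is determined by its values at $X\in G(\cO_t)$. These values depend only on the nonzero vector $Z=v_0X^{-1}\bmod(\lambda-t)$, and we write them as $f(Z)$, with $f(0)=0$. For $\gamma\in\Gamma$ we have $\rho_0\rho_1\rho_\infty(\gamma)=[\prod c_i]^{2s}$. So left invariance under $\Gamma$ means $f(Z\gamma)=[\prod c_i]^{-2s}f(Z)$, and this includes the equivariance under $K_t$.

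Thus the functions supported on $Y$ form a copy of $V^{\otimes n}$, isometrically for a suitable normalization of the measure. The orthogonal projection $P$ onto this copy is restriction to $Y$. The map $\Omega$ does not change the values $f(Z)$.

\begin{lemma}\label{lem:comp}
For $f\in V^{\otimes n}$ and $y\in k$
\begin{equation}\label{Ty}
(PT_yf)(Z)=\frac1{(q-1)^n}\sum_{\substack{\phi\in\cT,\ \Lambda\ne0\\ y(\phi)=y}}\mathsf w^+(\phi)\,f\bigl(Z\phi(t)\bigr).
\end{equation}
The same formula with $\mathsf w^-$ holds for $\Omega^{-1}T_y^-\Omega$.
\end{lemma}

\begin{proof}
Let $X\in G(\cO_t)$ correspond to $Z$. A coset $hK_y$ in the support of $\Phi_y$ contributes only if $Xh\in\phi K'$ for some $\phi\in G(F)$. The class $\phi\Gamma$ is then unique. The conditions at the finite places say that $\phi\in M_n(D)$ and that $\det\phi$ is a constant multiple of $\lambda-y$. The condition at infinity gives $\phi\in\Pi R_\infty^\times$. By Lemma \ref{lem:tri} and \eqref{det}, $\phi\in\cT$, $\Lambda\ne0$ and $y(\phi)=y$.

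Conversely, take such a $\phi$. If $y\ne t$, the coset is represented by $h=\phi$. Then
\[
\Phi_y(h)f(Xh)=\Phi_y(\phi)\,f(\phi^{-1}Xh)=\rho_0\rho_1\rho_\infty(\phi)\,f(Z\phi(t)),
\]
and $\rho_0\rho_1\rho_\infty(\phi)=\mathsf w^+(\phi)$. This weight vanishes exactly when $\phi$ is outside the support of $\Phi_y$.

If $y=t$, then $h=X^{-1}\phi X'$ with $X'\in G(\cO_t)$. The condition $\Phi_t(h)\ne0$ says that $Z\phi(t)$ is nonzero and proportional to $v_0X'^{-1}$ modulo $\lambda-t$. It determines the coset. Choosing the two vectors equal we get $c(h)=1$, and the contribution is again $\mathsf w^+(\phi)f(Z\phi(t))$. The terms with $Z\phi(t)=0$ vanish in \eqref{Ty}.

Finally $|\Gamma|=(q-1)^n$. The proof for $T_y^-$ is the same.
\end{proof}

Lemmas \ref{lem:weight} and \ref{lem:comp} give the key identity
\begin{equation}\label{key}
Q(x)=P\,\bQ(x)\big|_{V^{\otimes n}}.
\end{equation}

\section{Spectrum}\label{sec:spec}

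We now diagonalize $\bQ(x)$. Three known results are used.

\begin{itemize}
\item[(a)] The space $L^2(G(F)\backslash G(\mathbb A)/\lambda_\infty^{\mathbb Z})$ is a direct integral of unitary representations. Each of them is a subquotient of an induced representation
\begin{equation}\label{I}
I=\tau_1|\!\det\!|^{a_1}\times\dots\times\tau_r|\!\det\!|^{a_r}.
\end{equation}
Here the $\tau_j$ are unitary cuspidal, the $a_j$ are real, and $a_j\ne0$ only if $\tau_j$ occurs more than once in the list \cite{MW1,MW2}. Cuspidal representations occur with multiplicity one and have generic local components \cite{Sh}.

\item[(b)] Cuspidal representations of $GL_m(\mathbb A)$ with central character of finite order correspond bijectively to irreducible rank $m$ local systems on open subsets of $\PP^1$ with determinant of finite order. These local systems are pure of weight zero, and the bijection agrees with the local Langlands correspondence at every place \cite[VI.9, VI.10, VII.5]{L}. By constant twists this attaches a Weil sheaf to every cuspidal representation. It has weight zero if the representation is unitary.

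\item[(c)] If $M$ is pure of weight $w$, then $H^1(M)$ is pure of weight $w+1$ \cite[3.2.3]{D}.
\end{itemize}

Suppose that $I$ contains a nonzero vector on which $K$ acts by $\rho^{-1}$. Let $L_j$ be the sheaf attached to $\tau_j|\!\det\!|^{a_j}$, and put $L=\bigoplus_jL_j$. Then $L$ is lisse on $U$. At $0,1,t$ its inertia is as in the definition of $\mathfrak S$, by Lemma \ref{lem:loc} of the Appendix. At infinity the twist of $I$ by $\rho_\infty$ has an Iwahori-fixed vector, so $L$ is tame there and all its exponents are $s-\tg$. (In our normalization a local character equal to $[u]^{-a}$ on units has exponent $a$.)

By Lemma \ref{lem:loc}, applied to $I$ and to $I\otimes\omega$, the operators $T_y$ and $\Omega^{-1}T^-_y\Omega$ act on these vectors by the scalars $q^{n-1/2}L(y)$ and $q^{n-1/2}(L\otimes\omega)(y)$. By \eqref{stalk} and \eqref{bQ}, the operator $\bQ(x)$ acts by
\begin{equation}\label{sum}
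-q^{-1}\sum_{y\in k}(L\otimes\cF_x)(y).
\end{equation}

The exponents of $L_j\otimes\cF_x$ at infinity are $s\pm x\ne0$. So there are no invariants at infinity, and $H^0$ and $H^2$ vanish. By Grothendieck's trace formula, \eqref{sum} equals
\begin{equation}\label{tr}
q^{-1}\sum_j\Tr\bigl(\Fr\mid H^1(L_j\otimes\cF_x)\bigr).
\end{equation}

Let $L_j$ have rank $m$, and let $\delta_j\in\{0,1\}$ be the codimension of its inertia invariants at $t$. At $0$ and at $1$, each exponent of $L_j$ cancels exactly one of the two exponents of $\cF_x$. So the codimensions of the invariants of $L_j\otimes\cF_x$ at $0,1,t,\infty$ are $m,m,2\delta_j,2m$. The Euler--Poincar\'e formula for tame sheaves gives
\begin{equation}
\dim H^1(L_j\otimes\cF_x)=(m+m+2\delta_j+2m)-4m=2\delta_j .
\end{equation}

Exactly one index $j$ has $\delta_j=1$. The representation $\tau_j$ then occurs only once in \eqref{I}, so $a_j=0$ and $L_j$ has weight zero. By (c), the two eigenvalues of $\Fr$ on $H^1(L_j\otimes\cF_x)$ have absolute value $q$. Hence \eqref{tr} equals $\alpha+\beta$ with $|\alpha|=|\beta|=1$.

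Thus every $\bQ(x)$ acts in the direct integral (a) as multiplication by a function bounded by $2$. These operators are therefore normal and commute. Together with \eqref{key}, this proves Theorem \ref{th1}.

\section{Completeness}\label{sec:compl}

In this section $s\notin\{\pm g,\pm\tg\}$, and we prove Theorem \ref{th2}. We use the characters
\begin{equation}\label{res}
m(s-\tg)+\epsilon(\tg-g)+\epsilon'(g+\tg)
\end{equation}
with either $m=1$ and $\epsilon,\epsilon'\in\{0,1\}$, or $m=2$ and $\epsilon=\epsilon'=1$. They equal $s\pm g$, $s\pm\tg$ and $2s$, so none of them is zero.

\subsection{Labelling of eigenspaces}

Let $L$ be as in Section \ref{sec:spec}. Suppose that it has a geometrically irreducible constituent that is unramified at $t$. This is a representation of the tame fundamental group of $\PP^1\setminus\{0,1,\infty\}$, which is generated by the monodromies at $0$ and $1$. Each of them is semisimple with at most two eigenvalues. Simple modules over an algebra generated by two idempotents have dimension at most two. So the constituent has rank $m\le2$, and for $m=2$ neither monodromy is scalar. The sum of all its exponents is then one of the characters \eqref{res}. But this sum must vanish, a contradiction.

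Only one constituent can be ramified at $t$. Hence $r=1$ in \eqref{I}, the space $\cH$ is cuspidal, and $L$ is geometrically irreducible. The central character is determined by $\rho$, and by the product formula it corresponds to the determinant prescribed in $\mathfrak S$. So $L\in\mathfrak S$. This gives the decomposition in \eqref{dec}, and \eqref{eig} was proved in Section \ref{sec:spec}.

Conversely, let $L\in\mathfrak S$, and let $\tau$ be the cuspidal representation attached to it by (b). At each finite place $\tau$ is an irreducible principal series, and it has exactly one line of type $\rho_v^{-1}$ by Lemma \ref{lem:loc}. At infinity $\tau\otimes\rho_\infty$ is induced from unramified twists of Steinberg representations of sizes $d_i$. Its Iwahori-fixed subspace has dimension $N!/\prod d_i!$.

On this subspace $\Pi^N=1$, and $\cH_L$ is the eigenspace $\Pi=1$. Passing from $L$ to $L_\zeta$ multiplies $\Pi$ by $\zeta^{\pm1}$. The systems $L_\zeta$ are pairwise non-isomorphic, because $L$ is geometrically irreducible. Summing over $\zeta$ gives the formula for the multiplicities in \eqref{dec}.

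\subsection{Number of additional states}

A point of $G(F)\backslash G(\mathbb A)/K$ is a pair $(E,Z)$. Here $E$ is a rank $N$ bundle on $\PP^1$ with flags of type $(n,n)$ at $0$ and $1$ and a full flag at infinity, and $Z$ is a nonzero linear form on the fibre $E_t$, up to scale. Using $\Pi$, we may fix the degree of $E$. The set $Y$ corresponds to a single bundle $E^0$, and $\operatorname{End}E^0=k^n$ by Lemma \ref{lem:tri}. Call a pair \textit{relevant} if $\rho$ is trivial on its automorphism group. Functions in $\cH$ vanish on all other pairs. So it suffices to show that there are $O_n(q^{n-1})$ relevant pairs with $E\not\simeq E^0$.

Such parabolic bundles are vector bundles on the weighted projective line of type $(2,2,2n)$. We use the following facts about it \cite[\S5]{GL}.
\begin{itemize}
\item An indecomposable bundle has rank one or two, only scalar endomorphisms and no self-extensions. In rank two its flags are nontrivial at all three points.
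\item A bundle without self-extensions is determined by its rank, degree and flag type.
\item Up to twists by $\cO(1)$ there are $O_n(1)$ indecomposable bundles.
\end{itemize}
These facts pass from $\bar k$ to $k$ by Lang's theorem, since each indecomposable is determined by discrete invariants. The Riemann--Roch theorem gives
\begin{equation}\label{RR}
\dim\operatorname{End}E-\dim\operatorname{Ext}^1(E,E)=4n^2-2n^2-n(2n-1)=n .
\end{equation}

Let $(E,Z)$ be relevant, and write $E=\bigoplus E_i$ with $E_i$ indecomposable. Then $Z$ has a nonzero component $Z_i$ on every summand. Otherwise the scalars on that summand would be automorphisms of the pair, and $\rho$ would restrict to them as one of the characters \eqref{res}.

If the slope of $E_j$ exceeds that of $E_i$ by more than a constant depending only on $n$, then every linear map between their fibres at $t$ extends to a morphism $E_i\to E_j$. An automorphism of $E$ then kills $Z_i$, which is impossible. So the slopes are bounded, and only $O_n(1)$ bundles $E$ occur.

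Fix one of them, with $m\le n$ summands of rank two. Modulo scalars on the summands there are $(q+1)^m$ choices of $Z$. This is small enough if $m<n$.

Let $m=n$ and $E\not\simeq E^0$. By \eqref{RR} the bundle $E^0$ has no self-extensions, so $E$ has some, and $\dim\operatorname{End}E>n$. Hence there is a nonzero morphism $\psi:E_i\to E_j$ with $i\ne j$. After dividing by a power of $\lambda-t$ we may assume $\psi_t\ne0$. The automorphisms $1+c\psi$ replace $Z_i$ by $Z_i+cZ_j\psi_t$. For all but $O_n(q^{n-1})$ choices of $Z$ the forms $Z_i$ and $Z_j\psi_t$ are independent, and then the orbit has at least $q$ points. So there are $O_n(q^{n-1})$ orbits. This proves \eqref{dim} and completes the proof of Theorem \ref{th2}.

\section{Sato--Tate law}\label{sec:ST}

To prove Theorem \ref{th3} we reduce the hypergeometric transform to a Mellin transform. In this section all implied constants depend only on $n$, and statements about $x$ are made with $O(1)$ exceptions.

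By \eqref{dim}, the operator $\bQ(x)-P\bQ(x)P$ has rank $O(q^{n-1})$. So we may replace the singular values of $Q(x)$ by the absolute values of the eigenvalues \eqref{eig}. By \eqref{stalk}, the eigenvalue on $\cH_L$ is $S_x^{g,\tg}(L)+O(q^{-1/2})$, where
\[
S_x^{g,\tg}(M)=q^{-1}\sum_{y\in k}M(y)\,\Psi_x^{g,\tg}(y).
\]
Since $\dim\cH_L\le(2n)!$, it suffices to prove equidistribution over $x$, uniformly for all but $O(1)$ systems $L$.

Let $\mathcal C(g,\tg)$ be the class of tame, geometrically irreducible local systems of weight zero on $U$ such that
\begin{itemize}
\item the inertia at $0$ is semisimple with exponents in $\{0,\tg-g\}$;
\item the inertia at $1$ is semisimple and nontrivial, with exponents in $\{0,g+\tg\}$;
\item the inertia at $t$ acts through nontrivial pseudoreflections.
\end{itemize}
It contains $\mathfrak S$. We describe two moves $M\mapsto M'$ between such classes, each of which changes $|S_x|$ by $O(q^{-1/2})$.

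\textit{First move.} Let $g^*\notin\{\tg,\pm g\}$. The chain relation, with a Jacobi sum $\mathcal J$ of absolute value $\sqrt q$, gives
\[
\mathcal J\,\Psi_x^{g,\tg}(y)=\sum_{y'\in k}\Psi_x^{g,g^*}(y')\,[y'-y]^{g^*-\tg}.
\]
This is the analogue of the composition law for reflection operators in \cite{ABDV}. Let $M'$ be the middle convolution of $M$ with the character $g^*-\tg$, normalized to weight zero.

Middle convolution is invertible and preserves irreducibility and tameness. At each finite point it twists the quotient by the inertia invariants by the given character \cite[Chapters 2, 3]{K2}. So $M'\in\mathcal C(g,g^*)$. For $y'\in U(k)$ we have
\[
\sum_yM(y)[y'-y]^{g^*-\tg}=-\sqrt q\,M'(y')+C .
\]
The term $C=O(1)$ comes from inertia invariants at infinity and does not depend on $y'$. At the three other points $y'$ the sum is $O(\sqrt q)$. Since $\sum_{y'\in k}\Psi_x^{g,g^*}(y')=0$, we get $|S_x^{g,\tg}(M)|=|S_x^{g,g^*}(M')|+O(q^{-1/2})$.

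\textit{Second move.} The sheaves $\cF_x^{g,\tg}$ and $[\lambda]^{g-\tg}\otimes\cF_x^{\tg,g}$ have the same local monodromy and the same weight. Hypergeometric sheaves are rigid \cite[8.5.3]{K1}, so these two differ by a constant twist of absolute value one. We take $M'=[\lambda]^{g-\tg}\otimes M\in\mathcal C(\tg,g)$.

Let $\eta$ be the quadratic character. If $g\ne0$ we pass along $(g,\tg)\to(g,0)\to(0,g)\to(0,\eta)$, and if $g=0$ along $(0,\tg)\to(0,\eta)$, omitting trivial steps. This turns $L$ into some $M\in\mathcal C(0,\eta)$ of rank $O(1)$, and $M$ determines $L$ geometrically. By \cite[3.3.6]{K2}, the exponents of $M$ at infinity lie in a set of size $O(1)$ that does not depend on $L$.

Consider the double cover $\varrho(\xi)=-(\xi-1)^2/4\xi$, which is branched over $0$ and $1$. By rigidity again, $\cF_x^{0,\eta}$ is a constant twist of $\varrho_*[\xi]^{x+\eta}$, with constant of absolute value $\sqrt q$. Therefore
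\begin{equation}\label{mellin}
|S_x^{0,\eta}(M)|=q^{-1/2}\Bigl|\sum_{\xi\in k^\times}[\xi]^{x+\eta}\,(\varrho^*M)(\xi)\Bigr|+O(q^{-1/2}).
\end{equation}
The sheaf $\varrho^*M$ is unramified at $\xi=\pm1$. Its only singularities in $\mathbb G_m$ are pseudoreflections at the two roots of $\xi+\xi^{-1}=2-4t$.

If $\varrho^*M$ is geometrically reducible, then $M=\varrho_*M_1$, where $M_1$ is irreducible and has only one of these singularities. Such an $M_1$ is hypergeometric, and it is determined by its singular point and its exponents at $0$ and $\infty$ \cite[8.5.3]{K1}. This happens for $O(1)$ systems $L$, and we discard them.

In the other cases $\varrho^*M$ defines an irreducible object $\mathcal N$ of dimension two in Katz's convolution category on $\mathbb G_m$ \cite{K3}. Since $t\ne1/2$, no nontrivial multiplicative translation preserves its singular set. By \cite[Corollary 8.3]{K3} it is Lie-irreducible, so its geometric group contains $SL_2$. The traceless part of $\mathcal N*\mathcal N^\vee$ therefore has geometric and arithmetic groups both equal to $SO_3$. Its generic rank and its number of bad characters are $O(1)$ \cite[Chapter 28]{K3}.

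By \cite[Theorem 28.1]{K3}, along any sequence of such objects with $q\to\infty$ the Frobenius classes become equidistributed in the compact group $SO(3)$. Their traces are $\sigma^2-1$, where $\sigma$ is the main term of \eqref{mellin}. So $\sigma$ is distributed as the absolute value of the trace on $SU(2)$. The sequence is arbitrary, which gives the required uniformity. Theorem \ref{th3} is proved.

\section{Closed chain}\label{sec:closed}

For Theorem \ref{th4} we repeat Sections \ref{sec:hecke} and \ref{sec:spec} with $N=n$ and the following data. Give the $i$-th basis vector the degree $i$ and $\lambda$ the degree $n$; this defines $R_\infty$ and $\Pi$. Let $R_0$ consist of the matrices that are upper triangular at $\lambda=0$. Let $R_1$ and $R_t$ both be defined as $R_t$ was before. Put
\[
\rho_0=[\det h(0)]^a,\quad\rho_\infty=[\operatorname{lc}\det h]^b,\quad
\rho_t=[c(h)]^{-\nu},\quad\rho_1=[c(h)]^{\nu-n(a+b)}.
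\]

The entry $\phi_{ij}$ raises the degree by $n\deg\phi_{ij}+j-i$. So the polynomial matrices in $R_0\cap\Pi R_\infty$ are
\[
\phi=\sum_{i=1}^n\alpha_iE_{ii}+\sum_{i=2}^n\beta_iE_{i-1,i}+\lambda\beta_1E_{n1},
\]
and those in $R_0\cap R_\infty$ are diagonal. Here $\det\phi=\prod\alpha_i-(-1)^n\lambda\prod\beta_i$, with root $y=(-1)^n\prod\alpha_i/\prod\beta_i$.

Now let $K'$ have the full groups $G(\cO_1)$ and $G(\cO_t)$ as factors. Functions supported on $G(F)K'$ are functions of two vectors, $v$ at $t$ and $u$ at $1$, with exactly the homogeneity required in \eqref{Qcl}. The substitution $(v,u)\mapsto(v\phi(t),u\phi(1))$ is $Z_i\mapsto\alpha_iZ_i+\beta_iZ_{i-1}$. The weight in \eqref{Qcl} is $[y]^{-x}\rho_0\rho_\infty(\phi)$, up to a sign independent of $\phi$. The proof of Lemma \ref{lem:comp} now shows that $Q^{\rm cl}(x)$ is the compression of
\[
\pm q^{-n/2}\sum_{y\in k^\times}[y]^{-x}\,T_y .
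\]

In the representation \eqref{I} the sheaves $L_j\otimes[\lambda]^{-x}$ have all exponents equal to $a-x\ne0$ at $0$ and to $b+x\ne0$ at $\infty$. So the last operator acts by
\[
\mp q^{-1/2}\sum_j\Tr\bigl(\Fr\mid H^1(L_j\otimes[\lambda]^{-x})\bigr).
\]
The dimension of the $j$-th space is the sum of the codimensions of the invariants of $L_j$ at $1$ and at $t$. These dimensions add up to two. A representation $\tau_j$ ramified at $1$ or $t$ occurs only once in \eqref{I}, so its sheaf has weight zero. By (c) the scalar is at most $2$ in absolute value. This proves the first statement.

To obtain \eqref{weil}, take $x=0$ and extend $f$ by $f(v,u)=\prod[u_i]^{-a-b}f(v_1/u_1,\dots,v_n/u_n)$, with value zero if some $u_i$ vanishes. If $z_i\ne z_{i-1}$ for all $i$, then at $Z_i=(z_i,1)$
\[
(Q^{\rm cl}(0)f)(Z)=q^{-n/2}\prod_i[z_i-z_{i-1}]^{-a-b}\sum_{w\in k^n}\prod_i[w_i-z_{i-1}]^a[z_i-w_i]^b\,f(w).
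\]
The bound $\|Q^{\rm cl}(0)\|\le2$ gives \eqref{weil}.

\appendix
\section{Local Hecke operators}

Let $\cO$ be the ring of integers of a local field with residue field $k$ and uniformizer $\varpi$. Let $R\subset M_N(\cO)$ consist of the matrices that are block upper triangular modulo $\varpi$, with diagonal blocks $h',h''$ of sizes $N',N''$. Put $K=R^\times$ and $\rho(h)=[\det h'']^c$ with $c\ne0$; if $N''=0$ put $\rho=1$. Let $\Phi$ be equal to $\rho$ on $\{h\in R:\det h\in\varpi\cO^\times\}$ and to zero elsewhere.

The order with the two blocks interchanged is conjugate to $R$. So this setting covers all the operators $T_y$ and $T_y^-$ used above. For a representation $I$, let $I^\rho$ be the subspace on which $K$ acts by $\rho^{-1}$.

\begin{lemma}\label{lem:loc}
Let $I$ be parabolically induced from irreducible generic representations. Then $I^\rho\ne0$ if and only if $I$ is a full principal series $\xi_1\times\dots\times\xi_N$ in which $N'$ characters are unramified and the other $N''$ equal $[u]^{-c}$ on units. In this case $\dim I^\rho=1$, and $\sum_{hK}\Phi(h)I(h)$ acts on $I^\rho$ by
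\begin{equation}\label{loc}
q^{(N-1)/2}\sum_{\xi_i\ \mathrm{unramified}}\xi_i(\varpi).
\end{equation}
\end{lemma}

\begin{proof}
By \cite{Z}, $I$ is induced from essentially square integrable representations $\delta_i$ of groups $GL_{d_i}$. By Mackey's formula, $I^\rho$ is a direct sum over the splittings $d_i=d_i'+d_i''$ with $\sum d_i'=N'$. Each summand is the tensor product of the analogous spaces for the $\delta_i$, with block sizes $d_i',d_i''$.

If such a space for $\delta_i$ is nonzero, then $\delta_i$ has a vector fixed by the pro-unipotent radical of an Iwahori subgroup. So $\delta_i$ is a twist of the Steinberg representation by a tame character $\xi_i$. Such vectors then form one line, on which the Iwahori subgroup acts by $\xi_i\circ\det$. Since $c\ne0$, either $d_i'=0$ or $d_i''=0$. The Steinberg representation then has a vector fixed by $GL_{d_i}(\cO)$, which forces $d_i=1$. This proves the criterion. It also shows that exactly one splitting contributes, so $\dim I^\rho=1$.

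The eigenvalue is the trace of $\Phi$ on $I$. It depends only on the composition factors of $I$, and hence not on the order of the $\xi_i$. Put the unramified characters first. Then $I^\rho$ is spanned by a function $f$ with $f(1)=1$ supported on $BK$, where $B$ is the group of upper triangular matrices.

An element of the support of $\Phi$ has invertible lower right block. Right multiplication by $K$ brings it to the form $\left(\begin{smallmatrix}*&*\\0&1\end{smallmatrix}\right)$. So the cosets $hK$ in the support are represented by the following matrices, for $1\le i\le N'$. Such a matrix differs from the identity only in row $i$, which has $\varpi$ on the diagonal and arbitrary residues to the right of it. There are $q^{N-i}$ of them. On each of them $\Phi=1$ and $f=q^{i-(N+1)/2}\xi_i(\varpi)$. Summation gives \eqref{loc}.
\end{proof}

Under the local Langlands correspondence, an irreducible full principal series corresponds to the direct sum of its characters. So in Sections \ref{sec:spec} and \ref{sec:closed} the inertia acts semisimply at these places, and the sum in \eqref{loc} is the trace of Frobenius on the inertia invariants.

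\end{document}
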